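# Sharp Foldy–Lax error estimates for arbitrarily many small sound-soft obstacles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $M$ sound-soft obstacles of size $a$ and separation $d$ in a bounded region of $\mathbb R^3$. Their shapes are arbitrary, and $a/d$ is small. We bound the far-field error of the Foldy–Lax approximation by
$$C\min\{1,Ma\}\Big(\kappa a+\min\{M^{1/3}(a/d)^2,(a/d)^{3/2}\}\Big),$$
with no restriction on $M$. At a fixed wave number $\kappa$ this is optimal in $M$, $a$ and $d$ simultaneously. The estimate holds under each of three explicit hypotheses, one of which contains the cosine condition of Challa and Sini. Without these hypotheses it holds outside a small set of frequencies, and we show that it cannot hold uniformly at every frequency. A modified system of the same size has error $C\min\{1,Ma\}((\kappa a)^2+(a/d)^3)$.

## 1. Introduction

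### 1.1 Setting

Write $\mathbb B_r=B(0,r)$ and $\Phi_\kappa(x)=e^{i\kappa|x|}/(4\pi|x|)$. A *configuration* with parameters $0<8a\le d\le1$ consists of

- reference points $z_1,\dots,z_M\in\overline{\mathbb B}_1$ with $r_{mj}:=|z_m-z_j|\ge d$ for $m\ne j$;
- compact sets $D_m\subset\overline B(z_m,a)\cap\overline{\mathbb B}_1$ of positive capacity $C_m$, such that $\Omega=\mathbb R^3\setminus D$ is connected, where $D=\bigcup D_m$.

A ball of radius $a$ has capacity $4\pi a$, so $C_m\le4\pi a$. No regularity of $D_m$ is assumed. We fix $K\ge1$ and take $0<\kappa\le K$. By scaling, this covers obstacles in any ball of radius $R$ with $\kappa R\le K$.

The total field $U=e^{i\kappa\theta\cdot x}+U^s$ solves $(\Delta+\kappa^2)U=0$ in $\Omega$. It satisfies $\phi U\in H^1_0(\Omega)$ for all $\phi\in C_c^\infty(\mathbb R^3)$, and $U^s$ is radiating. The far field is normalized by
$$U^s(x)=\Phi_\kappa(x)U^\infty(\hat x,\theta)+O(|x|^{-2}).$$

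The Foldy–Lax matrix $A$ has entries $A_{mm}=1/C_m$ and $A_{mj}=\Phi_\kappa(z_m-z_j)$ for $m\neq j$. The Foldy–Lax far field is
$$U_{FL}(\hat x,\theta)=\sum_m e^{-i\kappa\hat x\cdot z_m}Q_m,\qquad AQ=-(e^{i\kappa\theta\cdot z_m})_m .$$
Let $U^*_{FL}$ be defined in the same way with $A_*=A+\frac{i\kappa}{4\pi}I$, which includes the usual radiative correction.

A configuration is *centred* if each $z_m$ is the barycentre of the equilibrium measure of $D_m$. When $18a\le d$, this can be arranged by moving the reference points and replacing $(a,d)$ by $(2a,d-2a)$.

### 1.2 Earlier results

Challa and Sini [1, Theorem 1.2] consider uniformly Lipschitz obstacles with $a\le a_0$ and $\sqrt{M-1}\,a/d\le c_0$. Their bound for $|U^\infty-U_{FL}|$ is
$$O\Big(M\kappa a^2+M(M-1)\Big(1+(M-1)\frac ad\Big)\Big(\frac{\kappa a^3}{d}+\frac{a^3}{d^2}\Big)\Big).\tag{1}$$
To invert $A$ they use either global diagonal dominance or the condition
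$$\cos(\kappa r_{mj})\ge0\quad\text{for all }m\ne j.\tag{2}$$
A refinement [1, Remark 1.4], used in [2], gives $O(a^{1/2})$ when $M=a^{-1}$ and $d=a^{1/3}$.

The strongest later estimate I know for this problem is due to Challa, Mantile and Sini [3, §1.1]. For $M\asymp a^{-s}$ and $d\asymp a^t$, under (2) and restrictions on $s,t$, it is
$$O\big(a^{2-s}+a^{3-2s-t}+a^{4-3s-t}+a^{3-s-2t}+a^{4-2s-3t}\big).\tag{3}$$
In that paper the obstacles fill a bounded domain, with boundedly many in each cell of volume about $1/M$. Since $s\le3t$, the bound (3) tends to zero only if $s<6/5$.

Kachanovska and Savchuk [4] obtain $O(a^3)$ time-domain models when the number and positions of the obstacles are fixed. Related results concern the Laplace equation [5], Maxwell's equations [6], and the homogenization of random configurations [7].

### 1.3 New results

Put
$$\varepsilon=\frac ad,\qquad \mathfrak m=\min\{1,Ma\},\qquad \Sigma=\max_m\sum_{j\ne m}r_{mj}^{-2},$$
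$$\eta=\kappa a+\min\{a^2\Sigma,\varepsilon^{3/2}\},\qquad \eta_*=(\kappa a)^2+\varepsilon^3 .$$
By volume comparison, $Md^3\le27$, and the $l$-th nearest neighbour of $z_m$ is at distance at least $cl^{1/3}d$. Hence
$$\Sigma\le CM^{1/3}d^{-2}\le C'd^{-3}.\tag{4}$$

For a compact set $F$, let $\lambda_1(F)$ be the infimum of $\|\nabla u\|_2^2/\|u\|_2^2$ over nonzero $u\in H^1(\mathbb R^3)$ supported in $F$. Let $\widehat D_\gamma$ be the closed $\gamma$-neighbourhood of $D$ together with the bounded components of its complement. We use the following hypotheses, in which $c_K>0$ depends only on $K$.

- **(H1)** $\kappa^2\mathfrak m\le c_K$.
- **(H2)** $\lambda_1(\widehat D_\gamma)\ge(1+\gamma)\kappa^2$.
- **(H3)** $\displaystyle\sum_{j:\,0<r_{mj}<\gamma}\frac{C_j}{4\pi r_{mj}}\le\frac14$ for every $m$.

**Theorem 1.** Let $\gamma\in(0,1)$. There are $c,C>0$, depending only on $K$ and $\gamma$, with the following property. If $\eta\le c$ and at least one of (H1), (H2), (H3) holds, then $A$ and $A_*$ are invertible and
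$$\sup_{\hat x,\theta}|U^\infty-U_{FL}|\le C\,\mathfrak m\,\eta.\tag{5}$$
If the configuration is also centred, then
$$\sup_{\hat x,\theta}|U^\infty-U^*_{FL}|\le C\,\mathfrak m\,\eta_*.\tag{6}$$

**Theorem 2.** There are $c,C>0$, depending only on $K$, with the following property. For every configuration and every $\delta\in(0,1)$ there is a set $\mathcal E\subset(0,K]$ of measure at most $\delta$ such that, if $\kappa\in(0,K]\setminus\mathcal E$ and $\eta\le c\delta$, the conclusions of Theorem 1 hold with constant $C\delta^{-2}$ in (5) and $C\delta^{-3}$ in (6).

In particular, along any sequence of configurations with $a/d\to0$, the error tends to zero in measure as a function of $\kappa$.

**Theorem 3.** Fix $\kappa>0$.

**(a)** There is $c=c(\kappa)>0$ with the following property. Whenever $M\ge8$, $d\le1$, $Md^3\le27$ and $a\le cd$, there is a configuration of at most $M$ equal balls, with parameters $a,d$ and with $z_m\in\operatorname{int}D_m$, that satisfies (2) and (H3) and has
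$$\sup_{\hat x,\theta}|U^\infty-U_{FL}|\ge c\min\{1,Ma\}\big(a+\min\{M^{1/3}\varepsilon^2,\varepsilon^{3/2}\}\big).$$

**(b)** Consider the statement: *there are $c,C>0$ such that $A$ is invertible and (5) holds for every configuration with $\eta\le c$.* It is true if $\kappa<\pi$ and false if $\kappa>\pi$.

By (4), the lower bound in (a) matches (5).

**Comparison of the bounds.** We always have $\mathfrak m\eta\le M\kappa a^2+M(M-1)a^3/d^2$, so (5) implies (1). If every ball of radius $M^{-1/3}$ contains boundedly many reference points, then $\Sigma\le C(d^{-2}+M)$, so (5) implies (3). For volume-filling clusters, with $M\asymp a^{-s}$ and $d\asymp a^{s/3}$, the rates are as follows.

| Regime | Bound (3) | Bound (5) | Bound (6) |
|---|---|---|---|
| $s=1$ | $a^{2/3}$ | $a$ | $a^2$ |
| $1<s<6/5$ | $a^{4-10s/3}$ | $a^{(3-s)/2}$ | $a^{3-s}$ |
| $6/5\le s<3$ | gives no convergence | $a^{(3-s)/2}$ | $a^{3-s}$ |

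**Comparison of the hypotheses.**

1. *Condition (2) implies (H2)* when $\gamma=1/(4K)$ and $\kappa a\le1/4$. Indeed, (2) excludes $\kappa r_{mj}\in(\pi/2,3\pi/2)$. Choose a maximal set of reference points with mutual distances at least $3\pi/(2\kappa)$. Every $z_m$ is within $\pi/(2\kappa)$ of one of them. Thus $\widehat D_\gamma$ lies in a union of disjoint closed balls of radius $2\pi/(3\kappa)$, and $\lambda_1(\widehat D_\gamma)\ge9\kappa^2/4$.

2. (H2) holds for some $\gamma=\gamma(\beta,K)$ if $\operatorname{diam}D\le(1-\beta)2\pi/\kappa$, by the isodiametric and Faber–Krahn inequalities. The sufficient condition given in [1] is a diameter below a quarter of a wavelength. By Theorem 3(b), one wavelength is the exact threshold.

3. Suppose $\#\{j\ne m:r_{mj}<r\}\le\Lambda r^\alpha/a$ for all $m$ and $r$, with $\alpha>1$. Then the sum in (H3) is at most $C_\alpha\Lambda\gamma^{\alpha-1}$, so (H3) holds for small $\gamma$. This covers the critical regime $M\asymp1/a$, in volumes and on surfaces, at every frequency.

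**Limitations.** Our constants depend on a bound for $\kappa$ times the size of the region. A bounded region is the setting of [2, 3] and of [1, §3], but it is not part of the statement of [1, Theorem 1.2]. The constants under (H2) and (H3) come from compactness arguments. I do not claim that (6) is optimal.

### 1.4 Method and borrowed ideas

We regard the Foldy–Lax system as a perturbed Galerkin method and measure all errors in the electrostatic energy of the whole cluster. This norm accounts for screening, which is why no restriction on $M$ appears.

The Galerkin interpretation with equilibrium densities, and the gain from vanishing first moments, appear for fixed $M$ in [4]. Spreading point charges over balls comes from [5]. Energy-space estimates in terms of the volume fraction are used for the method of reflections in [8, 9]. Integral equations on arbitrary compact sets, and their link with cut-off resolvents, are developed in [10, 11]. Section 5 adapts Sawyer's unique continuation argument [12]. Theorem 2 is in the spirit of [13], and its proof uses a weak-$L^1$ resolvent bound of the kind used in [14].

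## 2. Energy estimates

Unless stated otherwise, the constants in $\lesssim$ and $O(\cdot)$ depend only on $K$. All pairings are bilinear, and $G_\kappa\sigma=\Phi_\kappa*\sigma$.

### 2.1 The integral equation

For compact $F\subset\overline{\mathbb B}_{5/4}$, let $X(F)$ be the Hilbert space of distributions in $H^{-1}(\mathbb R^3)$ supported in $F$. Its norm is
$$\|\sigma\|=\|\nabla G_0\sigma\|_{L^2(\mathbb R^3)}=\sup\{|\langle\sigma,\phi\rangle|:\phi\in C_c^\infty,\ \|\nabla\phi\|_2\le1\}.$$
The form $b_\kappa(\sigma,\tau)=\langle\tau,G_\kappa\sigma\rangle$ is symmetric, and $b_0(\sigma,\bar\sigma)=\|\sigma\|^2$. We write $b=b_\kappa$.

Let $N=N(\kappa)\in[1,\infty]$ be the least constant such that
$$\|\sigma\|\le N\sup_{0\neq\tau\in X(D)}\frac{|b(\sigma,\tau)|}{\|\tau\|}\qquad(\sigma\in X(D)).$$
Put $f(x)=e^{i\kappa\theta\cdot x}$ and $g(x)=e^{-i\kappa\hat x\cdot x}$. If $N<\infty$, then by symmetry of $b$ there is a unique $\sigma\in X(D)$ with
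$$b(\sigma,\tau)=-\langle\tau,f\rangle\qquad(\tau\in X(D)).\tag{7}$$
By the Hahn–Banach theorem, $H^1_0(\Omega)\subset H^1(\mathbb R^3)$ is the annihilator of $X(D)$. Therefore $U^s=G_\kappa\sigma$ and $U^\infty=\langle\sigma,g\rangle$.

Let $e_m$ be the equilibrium probability measure of $D_m$. Its potential equals $1/C_m$ quasi-everywhere on $D_m$, so
$$b_0(e_m,\tau)=\langle\tau,1\rangle/C_m\quad(\tau\in X(D_m)),\qquad\|e_m\|^2=1/C_m.\tag{8}$$

Set
$$k_\kappa(x)=\Phi_\kappa(x)-\Phi_0(x)=\frac{i\kappa}{4\pi}\int_0^1e^{i\kappa t|x|}\,dt .$$
For $|x|\le5$ we have $|k_\kappa|\lesssim\kappa$, $|\nabla k_\kappa|\lesssim\kappa^2$ and $|\nabla^2k_\kappa|\lesssim\kappa^2/|x|$. Thus $k_\kappa$ has norm $O(\kappa)$ in $H^2(\mathbb B_5)$. It depends continuously on $\kappa\in\mathbb C$ in that space. Consequently
$$\|k_\kappa*\sigma\|_{W^{1,\infty}(\mathbb B_2)}\lesssim\kappa\|\sigma\|.\tag{9}$$

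### 2.2 Localization

Let $\mathcal X=X\big(\bigcup_m\overline B(z_m,a)\big)$ and $B_m=B(z_m,2a)$. For $\sigma\in\mathcal X$, let $\sigma_m$ be its part in $\overline B(z_m,a)$, and put
$$[\sigma]^2=\sum_m\|\sigma_m\|^2 .$$
Call $w\in\mathcal X$ *neutral* if $\langle w_m,1\rangle=0$ for every $m$.

**Lemma 4.** For $\sigma\in\mathcal X$ and neutral $w\in\mathcal X$,
$$[\sigma]\lesssim\|\sigma\|,\qquad\|w\|\lesssim[w],\tag{10}$$
$$|\langle\sigma,\phi\rangle|\lesssim\mathfrak m^{1/2}\|\phi\|_{W^{1,\infty}(\mathbb B_2)}\|\sigma\|,\qquad|\langle w,\phi\rangle|\lesssim(Ma^3)^{1/2}\|\nabla\phi\|_{L^\infty(\mathbb B_2)}\|w\|.\tag{11}$$
Moreover,
$$\kappa(Ma^3)^{1/2}\lesssim\mathfrak m^{1/2}\eta.\tag{12}$$

*Proof.* Choose $\chi_m\in C_c^\infty(B_m)$ equal to $1$ on $B(z_m,3a/2)$, with $|\nabla\chi_m|\lesssim1/a$. Hardy's inequality gives $\|\nabla(\chi_m\phi)\|_2\lesssim\|\nabla\phi\|_2$ for $\phi\in C_c^\infty$. Since
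$$\langle\sigma_m,\phi\rangle=\int\nabla G_0\sigma\cdot\nabla(\chi_m\phi),$$
we get $\|\sigma_m\|\lesssim\|\nabla G_0\sigma\|_{L^2(B_m)}$. Summing the squares gives $[\sigma]\lesssim\|\sigma\|$.

The same cutoff gives
$$|\langle\sigma_m,\phi\rangle|\lesssim\|\sigma_m\|\big(\|\nabla\phi\|_{L^2(B_m)}+a^{-1}\|\phi\|_{L^2(B_m)}\big).\tag{13}$$
For neutral $w$ we may subtract the mean of $\phi$ on $B_m$. Poincaré's inequality then gives
$$|\langle w_m,\phi\rangle|\lesssim\|w_m\|\,\|\nabla\phi\|_{L^2(B_m)}.\tag{14}$$
Summing (14) proves both statements about $w$. Summing (13) proves the first bound in (11) with the factor $(Ma)^{1/2}$. A single fixed cutoff in $\mathbb B_2$ proves it with the factor $1$.

If $Ma\le1$, the left side of (12) equals $\mathfrak m^{1/2}\kappa a$. If $Ma>1$, then $\Sigma\ge(M-1)/4\ge M/8$, so $(Ma^3)^{1/2}\le Ma^2\le8a^2\Sigma$. Also $Ma^3\le27\varepsilon^3$. This proves (12). ∎

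### 2.3 Neutral charges interact weakly

On $\mathcal X$ write $b(\sigma,\tau)=\sum_mb_0(\sigma_m,\tau_m)+J(\sigma,\tau)$, where $J=J_0+J_1$ and
$$J_0(\sigma,\tau)=\sum_{m\ne j}b_0(\sigma_j,\tau_m),\qquad J_1(\sigma,\tau)=\langle\tau,k_\kappa*\sigma\rangle .$$

**Lemma 5.** If $\sigma\in\mathcal X$ and $w$ is neutral, then $|J(\sigma,w)|\lesssim\eta\|\sigma\|\|w\|$.

*Proof.* The bound for $J_1$ follows from (9), (11) and (12).

Put $h_m=G_0(\sigma-\sigma_m)$. By (14),
$$|J_0(\sigma,w)|\lesssim[w]\Big(\sum_m\|\nabla h_m\|^2_{L^2(B_m)}\Big)^{1/2}.$$
We estimate the last sum in two ways.

First, $h_m$ is harmonic in $B(z_m,d/2)$, and $B_m\subset B(z_m,d/4)$. The balls $B(z_m,d/2)$ are disjoint, so the mean value property gives
$$\sum_m\|\nabla h_m\|^2_{L^2(B_m)}\lesssim\varepsilon^3\sum_m\|\nabla h_m\|^2_{L^2(B(z_m,d/2))}\le2\varepsilon^3\big(\|\sigma\|^2+[\sigma]^2\big).$$

Second, (13) gives $|\nabla G_0\sigma_j|\lesssim a^{1/2}r_{mj}^{-2}\|\sigma_j\|$ on $B_m$ for $j\ne m$. Hence
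$$\|\nabla h_m\|_{L^2(B_m)}\lesssim a^2\sum_{j\ne m}r_{mj}^{-2}\|\sigma_j\|.$$
By Schur's test, the sum of the squares is $O\big((a^2\Sigma)^2[\sigma]^2\big)$. Now use (10). ∎

### 2.4 Consistency of the Foldy–Lax matrix

For $q\in\mathbb C^M$ put $Eq=\sum q_me_m$. By (8) and (10), the Euclidean norm of $q$ satisfies
$$|q|^2\le4\pi a\sum_m\frac{|q_m|^2}{C_m}=4\pi a[Eq]^2\lesssim a\|Eq\|^2.\tag{15}$$

**Lemma 6.** For $A'\in\{A,A_*\}$,
$$|b(Eq,Ep)-p^TA'q|\lesssim\eta\|Eq\|\|Ep\|.$$
If the configuration is centred and $A'=A_*$, then $\eta$ may be replaced by $\eta_*$.

*Proof.* Normalize so that $\|Eq\|=\|Ep\|=1$. Then $|p||q|\lesssim a$. Since $p^T(A_*-A)q=O(\kappa a)$, it suffices to treat $A_*$.

Let $s_m$ be the uniform probability measure on $\partial B(z_m,a)$. Put $Sq=\sum q_ms_m$ and $Z=E-S$. Newton's theorem gives $b_0(s_m,s_j)=\Phi_0(z_m-z_j)$ for $m\ne j$. Also $k_\kappa(0)=i\kappa/(4\pi)$. Hence
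$$b(Eq,Ep)-p^TA_*q=J(Eq,Ep)-J_0(Sq,Sp)-\Theta,\qquad\Theta=\sum_{m,j}k_\kappa(z_m-z_j)p_mq_j.\tag{16}$$

Let $\nu_m$ be any probability measures on $\overline B(z_m,a)$ with barycentres $z_m$. By Taylor's formula,
$$\Big|\iint k_\kappa(x-y)\,d\nu_m(x)\,d\nu_j(y)-k_\kappa(z_m-z_j)\Big|\lesssim\begin{cases}\kappa^2a,&j=m,\\ \kappa^2a^2/r_{mj},&j\ne m.\end{cases}$$
Since $r_{mj}^{-1}\le2r_{mj}^{-2}$, Schur's test and (4) give
$$|J_1(Sq,Sp)-\Theta|\lesssim(\kappa a)^2+a^3\Sigma\lesssim\min\{\eta,\eta_*\}.\tag{17}$$
In the centred case, (17) also holds with $E$ in place of $S$.

*General case.* We have $\|s_m\|^2=1/(4\pi a)\le\|e_m\|^2$, and $Zq$ is neutral. So (10) gives $\|Zq\|\lesssim[Zq]\le2[Eq]\lesssim1$, and hence $\|Sq\|\lesssim1$. The same holds for $p$. By Lemma 5,
$$J(Eq,Ep)-J(Sq,Sp)=J(Eq,Zp)+J(Zq,Sp)=O(\eta).$$
Together with (16) and (17), this proves the first claim.

*Centred case.* By (16) and (17), it remains to show that
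$$J_0(Eq,Ep)-J_0(Sq,Sp)=J_0(Sq,Zp)+J_0(Zq,Sp)+J_0(Zq,Zp)=O(\varepsilon^3).$$
Each measure $e_m-s_m$ annihilates affine functions and has total variation at most $2$. Thus $|b_0(e_m-s_m,e_j-s_j)|\lesssim a^4r_{mj}^{-5}$ for $m\neq j$. This gives
$$|J_0(Zq,Zp)|\lesssim a^4d^{-5}|p||q|\lesssim\varepsilon^5.$$

Let $\varrho_j$ be the uniform probability density on $B(z_j,d/2)$, and put $\varrho=\sum q_j\varrho_j$. On $B(z_m,d/2)$, the harmonic function $h_m=G_0(Sq-q_ms_m)$ equals $G_0\varrho-q_mG_0\varrho_m$. The mean value property and the identity $\|\nabla^2G_0v\|_2=\|v\|_2$ give
$$\sum_m\sup_{B_m}|\nabla^2h_m|^2\lesssim d^{-3}\Big(\|\varrho\|_2^2+\sum_m\|q_m\varrho_m\|_2^2\Big)\lesssim d^{-6}|q|^2 .$$
Therefore
$$|J_0(Sq,Zp)|\lesssim a^2\sum_m|p_m|\sup_{B_m}|\nabla^2h_m|\lesssim a^2d^{-3}|p||q|\lesssim\varepsilon^3 .$$
The term $J_0(Zq,Sp)$ is symmetric. ∎

## 3. The error in terms of $N$

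**Proposition 7.** There is $c=c(K)>0$ such that, if $N\eta\le c$, then $A$ and $A_*$ are invertible and
$$|U^\infty-U_{FL}|\lesssim N^2\mathfrak m\eta.$$
In the centred case, also $|U^\infty-U_{FL}^*|\lesssim N^3\mathfrak m\eta_*$.

*Proof.* Let $A'\in\{A,A_*\}$.

*Invertibility.* Decompose $\tau\in X(D)$ as $\tau=Ev+w$, where $v_m=\langle\tau_m,1\rangle$. Then $w\in X(D)$ is neutral. By (8), $b_0(e_m,w_m)=0$, so $[\tau]^2=[Ev]^2+[w]^2$. By (10), $\|w\|\lesssim\|\tau\|$, and hence $\|Ev\|\lesssim\|\tau\|$. Also $b(Eq,w)=J(Eq,w)$. Lemmas 5 and 6 now give
$$|b(Eq,\tau)-v^TA'q|\lesssim\eta\|Eq\|\|\tau\|.\tag{18}$$
If $N\eta$ is small, the definition of $N$ yields
$$\|Eq\|\lesssim N\sup_{v\neq0}\frac{|v^TA'q|}{\|Ev\|}.\tag{19}$$
In particular, $A'$ is invertible.

*The data.* Write $\mathbf f=(f(z_m))_m$ and $\mathbf g=(g(z_m))_m$. By (15) and (12),
$$|\langle Ev,f\rangle-v^T\mathbf f|\le\kappa aM^{1/2}|v|\lesssim\mathfrak m^{1/2}\eta\|Ev\|.\tag{20}$$
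In the centred case, Taylor's formula gains another factor $\kappa a$, so (20) holds with $\eta^2$ in place of $\eta$. By (11) and (20), $|v^T\mathbf f|\lesssim\mathfrak m^{1/2}\|Ev\|$. The same statements hold for $g$.

Let $A'q=-\mathbf f$ and $A'p=-\mathbf g$. By (19),
$$\|Eq\|+\|Ep\|\lesssim N\mathfrak m^{1/2}.$$

*Residuals.* Define
$$\mathcal R_f(\tau)=b(Eq,\tau)+\langle\tau,f\rangle,\qquad\mathcal R_g(\tau)=b(Ep,\tau)+\langle\tau,g\rangle .$$
With $\tau=Ev+w$ as above,
$$\mathcal R_f(\tau)=\big(b(Eq,\tau)-v^TA'q\big)+\big(\langle Ev,f\rangle-v^T\mathbf f\big)+\langle w,f\rangle.\tag{21}$$
By (18), (20), (11) and (12), $|\mathcal R_f(\tau)|\lesssim N\mathfrak m^{1/2}\eta\|\tau\|$. The same bound holds for $\mathcal R_g$.

Let $\sigma$ solve (7), and put $\xi=\sigma-Eq$. Then $b(\xi,\cdot)=-\mathcal R_f$, so $\|\xi\|\lesssim N^2\mathfrak m^{1/2}\eta$. Moreover,
$$\langle\xi,g\rangle=\mathcal R_g(\xi)-b(Ep,\xi)=\mathcal R_g(\xi)+\mathcal R_f(Ep).$$
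This gives the identity
$$U^\infty-q^T\mathbf g=\big(\langle Eq,g\rangle-q^T\mathbf g\big)+\mathcal R_f(Ep)+\mathcal R_g(\xi).$$
The three terms are $O(N\mathfrak m\eta)$, $O(N^2\mathfrak m\eta)$ and $O(N^3\mathfrak m\eta^2)$. Since $N\eta\le c$, the first estimate follows.

Now suppose the configuration is centred and $A'=A_*$. The first term is then $O(N\mathfrak m\eta^2)$. By (21) with $\tau=Ep$ and Lemma 6, the second is $O(N^2\mathfrak m\eta_*+N\mathfrak m\eta^2)$. Since $\eta^2\le2\eta_*$, the second estimate follows. ∎

It remains to bound $N$.

## 4. Stability under (H1) and (H2)

**Hypothesis (H1).** By (9) and (11), $|J_1(\sigma,\bar\sigma)|\lesssim\kappa\mathfrak m^{1/2}\|\sigma\|^2$. Choose $c_K$ so that (H1) makes this at most $\frac12\|\sigma\|^2$. Then $|b(\sigma,\bar\sigma)|\ge\frac12\|\sigma\|^2$, so $N\le2$.

In particular, $N\le2$ for all configurations when $\kappa\le\kappa_0:=c_K^{1/2}$. In the remaining stability arguments we may assume $\kappa\ge\kappa_0$.

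For a compactly supported distribution $\nu$,
$$\langle\bar\nu,(\operatorname{Im}\Phi_\kappa)*\nu\rangle=\frac{\kappa}{16\pi^2}\int_{\mathbb S^2}|\langle\nu,e^{-i\kappa\omega\cdot x}\rangle|^2\,d\omega.\tag{22}$$
If this vanishes, Rellich's lemma shows that $G_\kappa\nu=0$ in the unbounded component of $\mathbb R^3\setminus\operatorname{supp}\nu$.

**Hypothesis (H2).** We claim that $|b(\sigma,\bar\sigma)|\ge c(K,\gamma)\|\sigma\|^2$ on $X(D)$.

Suppose not. Then there are $D^n$ and $\kappa_n\in[\kappa_0,K]$ satisfying (H2), and $\sigma_n\in X(D^n)$, with $\|\sigma_n\|=1$ and $b_{\kappa_n}(\sigma_n,\bar\sigma_n)\to0$. Pass to a subsequence such that $\kappa_n\to\kappa$, $D^n\to D^\infty$ in Hausdorff distance, and $\sigma_n\rightharpoonup\sigma$ in $X(\overline{\mathbb B}_1)$. Then $\sigma$ is supported in $D^\infty$, and $\|\sigma\|\le1$.

Since $k_{\kappa_n}\to k_\kappa$ in $H^2(\mathbb B_5)$, the functions $k_{\kappa_n}*\sigma_n$ and their gradients converge pointwise on $\mathbb B_2$. They are bounded by (9), so $k_{\kappa_n}*\sigma_n\to k_\kappa*\sigma$ in $H^1(\mathbb B_2)$. It follows that $1+\langle\bar\sigma,k_\kappa*\sigma\rangle=0$. Thus $\sigma\ne0$, and
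$$b_\kappa(\sigma,\bar\sigma)=\|\sigma\|^2-1\le0 .$$
The imaginary part vanishes. By (22), the nonzero function $u=G_\kappa\sigma$ vanishes in the unbounded component of $\mathbb R^3\setminus D^\infty$. Hence $u\in H^1(\mathbb R^3)$ is supported in $\widehat{D^n}_\gamma$ for large $n$. Furthermore,
$$\|\nabla u\|_2^2-\kappa^2\|u\|_2^2=b_\kappa(\sigma,\bar\sigma)\le0 .$$
So $(1+\gamma)\kappa_n^2\le\lambda_1(\widehat{D^n}_\gamma)\le\kappa^2$ for large $n$, which is a contradiction. Therefore $N\le C(K,\gamma)$.

## 5. Stability under (H3)

In this section the constants may also depend on $\gamma$.

We need Sawyer's kernel inequality [12], and we include a proof to obtain the constant $1$. Let $P_l$ denote the Legendre polynomials.

**Lemma 8.** Let $x,y$ be distinct and nonzero, and let $\vartheta$ be the angle between them. For $L\ge1$,
$$\Big|\Phi_0(x-y)-\frac1{4\pi}\sum_{l<L}\frac{|x|^l}{|y|^{l+1}}P_l(\cos\vartheta)\Big|\le\Big(\frac{|x|}{|y|}\Big)^L\Phi_0(x-y).$$

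*Proof.* By continuity we may assume $0<\vartheta<\pi$. Write $P_l=P_l(\cos\vartheta)$, and put
$$\rho(t)=|t-e^{i\vartheta}|,\qquad H(t)=1-\rho(t)\sum_{l<L}t^lP_l .$$
The claim is that $|H(t)|\le t^L$ at $t=|x|/|y|$. We have $H(0)=0$. The recurrence $(l+1)P_{l+1}=(2l+1)\cos\vartheta\,P_l-lP_{l-1}$ gives
$$H'(t)=Lt^{L-1}\,\frac{P_L-tP_{L-1}}{\rho(t)} .$$
Laplace's formula states that $P_l=\frac1\pi\int_0^\pi\zeta^l\,d\varphi$, where $\zeta=\cos\vartheta+i\sin\vartheta\cos\varphi$. Since $|\zeta|\le1$ and $|\zeta-t|\le\rho(t)$, it gives $|P_L-tP_{L-1}|\le\rho(t)$. Now integrate $H'$. ∎

Under (H3), the reference points in a set of diameter less than $\gamma$ carry total capacity at most $4\pi a+\pi\gamma$. Covering $\overline{\mathbb B}_1$ by such sets gives
$$\sum_jC_j\lesssim1,\qquad\max_m\sum_{j\ne m}C_j\Phi_0(z_m-z_j)\lesssim1.\tag{23}$$
Define $T_{mj}=\Phi_\kappa(z_m-z_j)C_j$ for $m\ne j$, and $T_{mm}=0$.

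**Lemma 9.** There is $a_0=a_0(K,\gamma)>0$ such that, if (H3) holds, $\kappa\in[\kappa_0,K]$ and $a\le a_0$, then $\|y\|_\infty\lesssim\|(I+T)y\|_\infty$ for all $y\in\mathbb C^M$.

*Proof.* Otherwise there is a sequence of configurations satisfying (H3) with $a_n\to0$, $\kappa_n\to\kappa>0$, $\|y^n\|_\infty=1$ and $\|(I+T_n)y^n\|_\infty\to0$. We mostly omit the index $n$. By (23), along a subsequence,
$$\sum_jC_j\delta_{z_j}\rightharpoonup\mu,\qquad\sum_jC_jy_j\delta_{z_j}\rightharpoonup\nu$$
as measures, and $|\nu|\le\mu$.

*Step 1: the potential of $\mu$.* Every $x\in\operatorname{supp}\mu$ is a limit of reference points. Apply (H3) with a continuous, compactly supported function $0\le\psi\le\Phi_0\mathbf 1_{\mathbb B_\gamma}$ in place of the kernel. The diagonal term is at most $4\pi a_n\psi(0)$, which tends to zero. Passing to the limit and then increasing $\psi$ gives
$$\int_{B(x,\gamma)}\Phi_0(x-z)\,d\mu(z)\le\tfrac14\qquad(x\in\operatorname{supp}\mu).$$
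For a general $x$, let $x'$ be a nearest point of $\operatorname{supp}\mu$. Then $|x'-z|\le2|x-z|$ for $z\in\operatorname{supp}\mu$. Hence
$$\int_{B(x,\gamma/2)}\Phi_0(x-z)\,d\mu(z)\le\tfrac12\qquad(x\in\mathbb R^3).\tag{24}$$
So $u=G_\kappa\nu$ is defined everywhere by an absolutely convergent integral, and it is bounded.

*Step 2: $|\nu|\le\frac43|u|\mu$ and $u\not\equiv0$.* Set
$$Y_r(x)=\limsup_n\ \max\{|y^n_j|:|z^n_j-x|<r\},\qquad Y=\lim_{r\downarrow0}Y_r,$$
with $\max\emptyset=0$. Then $|\nu|(B(x,r))\le Y_r(x)\mu(B(x,r))$. Differentiation of measures gives $|\nu|\le Y\mu$. Also $Y=1$ at some point.

Suppose $Y(x)>0$. Along a subsequence, choose indices $m$ with $z_m\to x$ and $|y_m|\to Y(x)$. Split the sum $(Ty)_m$ using a continuous cutoff $0\le\psi_r\le1$ that is supported in $B(x,r)$ and equals $1$ near $x$, where $r<\gamma/2$. Applying (H3) to the near part gives
$$Y(x)\le\tfrac14Y_r(x)+\Big|\int(1-\psi_r(z))\Phi_\kappa(x-z)\,d\nu(z)\Big| .$$
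Letting $r\to0$ gives $Y(x)\le\frac43|u(x)|$. This proves both assertions.

*Step 3: $u$ has compact support.* We have $\sum_mC_m\bar y_m((I+T)y)_m\to0$ and $\sum_mC_m^2\to0$. Taking imaginary parts shows that the left side of (22) vanishes. Thus $u=0$ outside $\overline{\mathbb B}_1$.

Put $\omega=\nu+\kappa^2u\,dx=-\Delta u$. Then $u=G_0\omega$ almost everywhere. The difference $u-G_0\omega=k_\kappa*\nu-\kappa^2G_0u$ is continuous, so equality holds everywhere. Also
$$|\omega|\le|u|\mu',\qquad\mu'=\tfrac43\mu+\kappa^2\mathbf 1_{\mathbb B_1}dx .$$
By (24), $G_0\mu'$ is bounded, and there is $r>0$ such that
$$\int_{B(x,2r)}\Phi_0(x-z)\,d\mu'(z)\le\tfrac34\qquad\text{for all }x .$$

*Step 4: unique continuation.* Suppose $u$ vanishes near a point, which we take as the origin. Then $\omega$ vanishes there, and all Taylor polynomials of $G_0\omega$ at $0$ are zero. By Lemma 8,
$$|x|^{-L}|u(x)|\le\int\Phi_0(x-z)\,|z|^{-L}|u(z)|\,d\mu'(z).$$
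The number $W_L=\sup_{0<|x|<r}(r/|x|)^L|u(x)|$ is finite. Splitting the integral at $|z|=r$ gives
$$W_L\le\tfrac34W_L+\sup|u|\cdot\sup G_0\mu' .$$
So $W_L$ is bounded independently of $L$, and $u=0$ on $B(0,r)$.

The radius $r$ does not depend on the point. Starting outside $\overline{\mathbb B}_1$ and iterating, we obtain $u\equiv0$. This contradicts Step 2. ∎

**Bound for $N$ under (H3).** Since $\kappa\ge\kappa_0$, the condition $\eta\le c$ with $c$ small implies $a\le a_0$.

The matrix $T$ is symmetric for the pairing $\sum C_my_my'_m$. By duality, Lemma 9 therefore also bounds $(I+T)^{-1}$ on $\ell^1$ with weights $C_m$. By Riesz–Thorin interpolation it bounds it on the corresponding weighted $\ell^2$. For $q_m=C_my_m$ we have $Aq=(I+T)y$, so
$$[Eq]\lesssim\Big(\sum_mC_m|(Aq)_m|^2\Big)^{1/2}=\max_{[Ep]=1}|p^TAq|.\tag{25}$$

For $m\ne j$ we have $0\le b_0(e_m,e_j)\le2\Phi_0(z_m-z_j)$ and
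$$2|q_mq_j|\le|q_m|^2C_j/C_m+|q_j|^2C_m/C_j.$$
With (23), these give $\|Eq\|\lesssim[Eq]$ for all $q$.

Let $\sigma=Eq+w\in X(D)$ with $w$ neutral, and put $\beta=\sup_{0\ne\tau\in X(D)}|b(\sigma,\tau)|/\|\tau\|$. By (18) and symmetry,
$$|p^TAq|\lesssim(\beta+\eta\|\sigma\|)\|Ep\| .$$
So (25) gives $\|Eq\|\lesssim\beta+\eta\|\sigma\|$.

By (8), $[w]^2=b(\sigma,\bar w)-J(\sigma,\bar w)$. Lemma 5 and (10) then give $\|w\|\lesssim\beta+\eta\|\sigma\|$.

For small $\eta$ we conclude that $\|\sigma\|\lesssim\beta$, that is, $N\le C(K,\gamma)$. Together with Section 4 and Proposition 7, this proves **Theorem 1**. ∎

## 6. Proof of Theorem 2

We show that, for every configuration,
$$\big|\{\kappa\in(0,K]:N(\kappa)>t\}\big|\lesssim1/t\qquad(t\ge2).\tag{26}$$
Theorem 2 then follows from Proposition 7 by taking $t=C/\delta$.

Let $\mathcal L$ be the nonnegative Dirichlet Laplacian in $L^2(\Omega)$, and let $\chi$ be multiplication by $\mathbf 1_{\mathbb B_2}$. For $\operatorname{Im}\zeta>0$ and $|\zeta|\le K+1$, define $N(\zeta)$ using $b_\zeta$, and put
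$$\rho(\zeta)=\|\chi(\mathcal L-\zeta^2)^{-1}\chi\| .$$

*Step 1: $N(\zeta)\lesssim1+\rho(\zeta)$.* Suppose $v\in H^1(\mathbb R^3)$ and $(-\Delta-\zeta^2)v=\tau+h$, with $\tau\in X(D)$ and $h\in L^2$. The equation gives $\|\tau\|\lesssim\|v\|_{H^1(\mathbb B_{3/2})}+\|h\|_2$. To bound this $H^1$ norm, test the equation with $\phi^2\bar v$, where $\phi\in C_c^\infty(\mathbb B_2)$ is real and equals $1$ on $\mathbb B_{3/2}$. We obtain
$$\|\tau\|^2\lesssim|\langle\tau,\bar v\rangle|+\|v\|^2_{L^2(\mathbb B_2)}+\|h\|_2^2.\tag{27}$$

Given $\sigma\in X(D)$, put
$$\beta=\sup_{0\ne\tau\in X(D)}\frac{|b_\zeta(\sigma,\tau)|}{\|\tau\|},\qquad u=G_\zeta\sigma\in H^1(\mathbb R^3),\qquad h=\mathbf 1_{\mathbb B_2}\bar u.$$
Let $v=(\mathcal L-\zeta^2)^{-1}(h|_\Omega)\in H_0^1(\Omega)$, extended by zero. Then $\tau=(-\Delta-\zeta^2)v-h$ belongs to $X(D)$, and $\langle\tau,\bar v\rangle=0$. By (27), $\|\tau\|\lesssim(1+\rho(\zeta))\|h\|_2$. Moreover,
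$$0=\langle\sigma,v\rangle=\langle\tau+h,u\rangle=b_\zeta(\sigma,\tau)+\|h\|_2^2 .$$
Hence $\|u\|_{L^2(\mathbb B_2)}=\|h\|_2\lesssim(1+\rho(\zeta))\beta$. Applying (27) to the equation $(-\Delta-\zeta^2)u=\sigma$ gives
$$\|\sigma\|^2\lesssim\beta\|\sigma\|+(1+\rho(\zeta))^2\beta^2 .$$
This proves the claim.

*Step 2: a weak-type bound.* Let $\Pi$ be the spectral measure of $\mathcal L$, and put $I_0=[0,K^2+1]$. The measure $\mathsf M(I)=\chi\Pi(I\cap I_0)\chi$ takes values in the positive operators. Its total variation in the Hilbert–Schmidt norm is at most
$$\operatorname{tr}\big(\chi\Pi(I_0)\chi\big)\le e^{2(K^2+1)}\|e^{-\mathcal L}\chi\|_{HS}^2\lesssim1,$$
because the Dirichlet heat kernel is bounded by the free one.

For $\lambda\in(0,K^2]$ and $0<y<1$,
$$\chi(\mathcal L-\lambda-iy)^{-1}\chi=\int\frac{d\mathsf M(s)}{s-\lambda-iy}+\mathsf R=\pi\big((i-\mathcal H)(\mathcal P_y*\mathsf M)\big)(\lambda)+\mathsf R,\qquad\|\mathsf R\|\le1 .$$
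Here $\mathcal P_y$ is the Poisson kernel and $\mathcal H$ is the Hilbert transform.

For functions with values in a separable Hilbert space, $\mathcal H$ is of weak type $(1,1)$ [15, Ch. II, §5]:
$$|\{\|\mathcal HF\|>t\}|\le C\|F\|_{L^1}/t.$$
Apply this to the Hilbert–Schmidt-valued function $F=\mathcal P_y*\mathsf M$. With Step 1, it gives
$$\big|\{\lambda\in(0,K^2]:N(\sqrt{\lambda+iy})>t\}\big|\lesssim1/t,$$
uniformly in $y$.

The form $b_\zeta$ is norm-continuous in $\zeta$, so $1/N(\zeta)$ is continuous. By Fatou's lemma, the last bound also holds at $y=0$. Finally, $N\le2$ for $\kappa\le\kappa_0$, and $d\kappa\le d\lambda/(2\kappa_0)$ for $\kappa=\sqrt\lambda\ge\kappa_0$. This proves (26). ∎

## 7. Proof of Theorem 3

Both parts use the following observation. For the balls $D_m=\overline B(x_m,a/2)$ we have $C_m=2\pi a$, and any $d$-separated points with $|z_m-x_m|\le a/4$ can serve as reference points. The true far field does not depend on this choice. So if two choices give Foldy–Lax fields that differ by $\Delta$, one of them has error at least $|\Delta|/2$.

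### 7.1 Part (a)

Here the constants in $\lesssim$ and $\asymp$ may depend on $\kappa$, while those in $O(\cdot)$ are absolute. Fix a small absolute constant $\beta>0$, and put
$$\rho=\frac\beta{1+\kappa},\qquad M_0=\min\Big\{M,\frac{\beta\rho}a\Big\}.$$
Then $aM_0\asymp\mathfrak m$. If $c$ is small, then $M_0\ge8$ and $\beta/\varepsilon\ge4$.

All reference points below will satisfy
$$z_m\in[0,2\rho]^3,\qquad a\max_m\sum_{j\ne m}r_{mj}^{-1}=O(\beta).\tag{28}$$
For small $\beta$ this implies (2) and (H3). A Neumann series in $\ell^\infty$ shows that $q=-A^{-1}\mathbf f$ and $p=-A^{-1}\mathbf g$ satisfy
$$q_m=-2\pi a(1+O(\beta)),\qquad p_m=-2\pi a(1+O(\beta)).\tag{29}$$

*First construction: error $\gtrsim\mathfrak ma$.* Let $n=\max\{1,\lfloor\rho M_0^{1/3}/3\rfloor\}$, so that $M_0\lesssim n^3\le M_0$. Take the centres $x_m$ to be the grid $\frac\rho n\{0,\dots,n-1\}^3$. If $n\ge2$, its spacing is at least $3M^{-1/3}\ge d$. The quantity in (28) is $O(an^3/\rho)=O(\beta)$. By (29), $|U_{FL}|\ge\pi an^3$.

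Take $\theta=-\hat x=(1,0,0)$. Shifting all reference points by $(a/4,0,0)$ multiplies $U_{FL}$ by $e^{i\kappa a/2}$. So one of the two choices has error $\gtrsim a^2n^3\gtrsim\mathfrak ma$.

This proves (a) if $\varepsilon^{3/2}\le a$. Assume from now on that $\varepsilon^{3/2}>a$.

*Second construction.* Now let
$$n=\big\lfloor\min\{M_0^{1/3},(\beta/\varepsilon)^{1/2}\}\big\rfloor\ge2,\qquad P=\big\lfloor(M_0/n^3)^{1/2}\big\rfloor\ge1 .$$
Then $M_0/4\le P^2n^3\le M_0$. Since $\varepsilon^{-1/2}<a^{-1/3}$,
$$n\varepsilon^2\asymp\min\{M^{1/3}\varepsilon^2,\varepsilon^{3/2}\}.$$
It therefore suffices to produce an error $\gtrsim\mathfrak mn\varepsilon^2$.

If $2Pnd>\rho$, then $M_0d^2/n>\rho^2/4$. Hence $n\varepsilon^2\le4M_0a^2/\rho^2\lesssim a$, and the first construction suffices.

Suppose $2Pnd\le\rho$. Take a planar array of $P^2$ cubic clusters, with centres
$$x=\frac\rho P(i_1,i_2,0)+d(j_1,j_2,j_3),\qquad0\le i_1,i_2<P,\quad0\le j_1,j_2,j_3<n .$$
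Use the reference points
$$z_m(t)=\big(x_{m,1},x_{m,2},(1+t)x_{m,3}\big),\qquad0\le t\le t_0=\frac a{4nd}.$$
They stay within $a/4$ of the centres, and all their mutual distances are nondecreasing in $t$. Clusters $i\ne i'$ are at distance at least $\rho|i-i'|_\infty/(2P)$. So the points are $d$-separated, and the quantity in (28) is
$$O(\varepsilon n^2+an^3P^2/\rho)=O(\beta).$$

Take $\theta=\hat x=(1,0,0)$, so that $\mathbf f$ and $\mathbf g$ do not depend on $t$. Differentiating $U_{FL}=-\mathbf g^TA^{-1}\mathbf f$ and using (29) gives
$$\frac{d}{dt}U_{FL}=p^T\dot Aq=-\pi a^2\sum_{m\ne j}(1+O(\beta))\frac{\dot r_{mj}}{r_{mj}^2},\qquad\dot r_{mj}=\frac{(1+t)(x_{m,3}-x_{j,3})^2}{r_{mj}}\ge0 .$$
Every summand has nonnegative real part. Within one cluster, $r_{mj}\lesssim nd$ and $\sum_{m,j}(x_{m,3}-x_{j,3})^2\gtrsim n^6(nd)^2$. Keeping only pairs in the same cluster, we get
$$-\operatorname{Re}\frac d{dt}U_{FL}\gtrsim\frac{a^2P^2n^5}d .$$
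Integrating over $[0,t_0]$ shows that $U_{FL}$ changes by at least a constant times
$$\frac{a^3P^2n^4}{d^2}=(aP^2n^3)\,n\varepsilon^2\asymp\mathfrak m\,n\varepsilon^2 .$$
The construction with the larger error proves (a). ∎

### 7.2 Part (b)

If $\kappa<\pi$, then $\lambda_1(\widehat D_\gamma)\ge\pi^2/(1+\gamma)^2$ shows that (H2) holds for all configurations once $\gamma$ is small. So the statement follows from Theorem 1.

Let $\kappa>\pi$, and suppose the statement is true. We derive a contradiction from a spherical cage of obstacles. Fix $R_1=\pi/\kappa<R_2<1$ and a large number $\Lambda$. For small $h$, define $a$ and $d$ by $2\pi a=\Lambda^2h^3$ and $d=h/2$. For $t\in[\frac12,1]$, let $D^t$ be the union of the balls
$$\overline B(tx,a/2),\qquad x\in h\mathbb Z^3,\quad R_1<|x|<R_2 .$$
Then $\eta\le\kappa a+\varepsilon^{3/2}\le C\Lambda a$. Here and below, $C$ is independent of $\Lambda$ and $h$.

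*A Lipschitz bound.* If $|t-t'|\le a/4$, the centres of $D^t$ are admissible reference points for both $D^t$ and $D^{t'}$. By (5), the two true far fields differ by at most $C\Lambda a$. Subdividing an arbitrary interval gives
$$\sup|U_t^\infty-U_{t'}^\infty|\le C\Lambda(|t-t'|+a).\tag{30}$$

*The limit $h\to0$.* Put $V_t=\Lambda^2t^{-3}\mathbf 1_{\{tR_1<|x|<tR_2\}}$. Let $u_t$ be the continuous solution of the Lippmann–Schwinger equation $u_t+G_\kappa(V_tu_t)=f$. Its far field is $F_t=-\int gV_tu_t$.

Use the centres of $D^t$ as reference points. The Riemann sums for $G_\kappa(V_tu_t)$ converge uniformly, because the points within distance $r$ of the singularity contribute $O_\Lambda(r^2)$. Hence
$$(I+T)\big(u_t(z_m)\big)_m=\mathbf f+o(1)\quad\text{in }\ell^\infty .$$
Hypothesis (H3) holds for some $\gamma=\gamma(\Lambda)$. Lemma 9 therefore gives $Q_m=-C_m(u_t(z_m)+o(1))$ uniformly in $m$. So $U_{FL}\to F_t$, and by (5) also $U_t^\infty\to F_t$. By (30), $t\mapsto F_t$ is $C\Lambda$-Lipschitz, uniformly in $\hat x$ and $\theta$.

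*A narrow resonance.* Write the spherical mean of $u_t$ as $\psi(r)/r$. Then $\psi''=(V_t-\kappa^2)\psi$ and $\psi(0)=0$. For $r\geq tR_2$,
$$2i\kappa\psi(r)=S_te^{i\kappa r}-e^{-i\kappa r},\qquad S_t=1+\frac{i\kappa}{8\pi^2}\int_{\mathbb S^2}F_t\,d\hat x .$$
Thus $S_t$ is $C\Lambda$-Lipschitz. For $r\le tR_1$, $\psi$ is a nonzero multiple of $\sin\kappa r$. Put
$$\ell_t=(\Lambda^2t^{-3}-\kappa^2)^{1/2},\qquad w_t=t(R_2-R_1)\ell_t,\qquad\Gamma(t)=-\frac{\ell_t}\kappa\tan\pi t .$$
Solving the equation across the shell shows that, for $t$ near $1$,
$$\psi(tR_2)=0\iff\Gamma(t)=\tanh w_t,\qquad\psi'(tR_2)=0\iff\Gamma(t)=\coth w_t .$$

We have $\Gamma(1)=0$, and $\Gamma(1-\kappa/\Lambda)\to\pi$ as $\Lambda\to\infty$. For large $\Lambda$, $\Gamma'\le-1$ on $[1-\kappa/\Lambda,1]$. On this interval both $\tanh w_t$ and $\coth w_t$ equal $1+O(e^{-c\Lambda})$. So the two equations have solutions $t_1$ and $t_2$ with $|t_1-t_2|\le Ce^{-c\Lambda}$. At these points,
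$$S_{t_1}=e^{-2i\kappa t_1R_2},\qquad S_{t_2}=-e^{-2i\kappa t_2R_2}.$$
Thus $|S_{t_1}-S_{t_2}|\to2$ as $\Lambda\to\infty$. The Lipschitz bound gives $|S_{t_1}-S_{t_2}|\le C\Lambda e^{-c\Lambda}\to0$, which is a contradiction. ∎
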